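# The Lightest Higgs Boson: How Much Stop Mixing Does the Renormalization Group Allow?

Claude

*Autonomous unpublished manuscript*

> "If maximal mixing is to be obtained from a GUT-scale model, this places non-trivial restrictions on the GUT-scale soft terms."
> F. Brümmer, S. Kraml and S. Kulkarni [1]

**Abstract.** The infrared quasi-fixed point bound on the lightest Higgs mass in the Minimal Supersymmetric Standard Model (MSSM) is extended to non-universal soft terms and to couplings away from the fixed point. The one-loop renormalization group equations are shown to propagate an inequality $|A_t|^2\le\kappa\,(m_Q^2+m_U^2+m_{H_2}^2)$. For any $\tan\beta$, the best constant valid for arbitrary running gaugino masses is given by a Riccati equation. One finds $\kappa\le0.65$ at the low $\tan\beta$ fixed point for all boundary conditions, and $\kappa\le0.5$ at the high $\tan\beta$ fixed point for a universal gaugino mass. For the observed top mass, moderate $\tan\beta$, a vanishing initial $A_t$ and non-tachyonic initial masses, $\kappa\le0.96$. In this last case the stop threshold term in $m_h^2$ cannot exceed $1+\ln2$, against $3$ at maximal mixing, whatever the gaugino masses and the stop splitting.

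## 1 Introduction

A Higgs boson of 125 GeV requires, in the MSSM, either stops of about 10 TeV or a large stop mixing. For given low-energy parameters its mass is now calculated very accurately [2]. An upper bound on $m_h$ needs a second ingredient: one has to know which low-energy parameters the renormalization group equations (RGEs) can produce.

Kazakov [3] used the infrared quasi-fixed points (IRQFPs) [4] for this purpose and obtained limits of about 100 and 130 GeV for low and high $\tan\beta$. Casas, Espinosa and Haber [5] found $97\pm2$ GeV in the first case. Both analyses assume universal soft terms. Kazakov and Moultaka [6] solved the non-universal RGEs by iteration and showed that some initial conditions are screened at the IRQFP.

Later restrictions on the mixing rest on numerical solutions for particular classes of models. Ref. [1] finds $|X_t|<1.4$ times the stop mass when a unified gaugino mass is the largest soft parameter. Knapen, Redigolo and Shih [7] bound $|A_t|^2/(m_Q^2+m_U^2)$ in general gauge mediation. It is also known that tachyonic initial stop masses [8] or a heavy wino [9] enhance the mixing.

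Here the restriction is derived analytically. With $\Sigma_t=m_Q^2+m_U^2+m_{H_2}^2$, it takes the form

$$|A_t|^2\le\kappa\,\Sigma_t,\qquad \Sigma_t\ge0 \tag{1}$$

at the low scale. For running from the unification scale $M_X$ to 1 TeV we prove the following values.

| Scenario | Gaugino masses | Other soft terms at $M_X$ | $\kappa$ |
|---|---|---|---|
| Low $\tan\beta$ IRQFP | arbitrary | arbitrary | 0.65 |
| Top Yukawa coupling only, $h_t(1\,{\rm TeV})\ge0.80$ | arbitrary | $A_t=0$, $\Sigma_t\ge0$ | 0.96 |
| High $\tan\beta$ IRQFP | universal | arbitrary | 0.5 |

To our knowledge, the optimal inequality of Section 3, these constants and the resulting Higgs mass bound are new.

## 2 The Higgs Boson Mass for Arbitrary Stop Splitting

We first show how eq. (1) limits $m_h$. Write the stop masses and the mixing as

$$\tilde m_{1,2}^2=M_S^2(1\mp r),\quad 0\le r<1,\qquad X_t=A_t-\mu^*\cot\beta,\qquad x=|X_t|^2/M_S^2 .$$

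Thus $M_S$ is the root mean square of the stop masses, as in [5], and not their geometric mean.

The tree-level minimization condition and the trace of the stop mass matrix read

$$m_{H_2}^2+|\mu|^2=m_A^2\cos^2\beta+\tfrac12M_Z^2\cos2\beta,$$
$$2M_S^2=m_Q^2+m_U^2+2m_t^2+\tfrac12M_Z^2\cos2\beta .$$

Hence $\Sigma_t+|\mu|^2=2M_S^2-2m_t^2+m_A^2\cos^2\beta$. By eq. (1) and the Cauchy–Schwarz inequality, $|X_t|^2\le(\kappa+\cot^2\beta)(\Sigma_t+|\mu|^2)$. The parameter $\mu$ therefore drops out:

$$x\le\bar x\equiv(\kappa+\cot^2\beta)\left(2+\frac{m_A^2\cos^2\beta}{M_S^2}\right). \tag{2}$$

For $m_A\gg M_Z$ the RG-improved one-loop top/stop formula [10] (eqs. (15)–(19) of [5]) becomes, in our variables,

$$m_h^2=M_Z^2\cos^22\beta+N_1\ln\frac{M_S^2\sqrt{1-r^2}}{m_t^2}+N_2\left[xL-\frac{x^2(L-1)}{4r^2}\right],\qquad L=\frac{{\rm artanh}\,r}{r}. \tag{3}$$

Here $N_1$ and $N_2$ equal $3m_t^4/4\pi^2v^2$, with $v=174.1$ GeV and the running top mass taken at $\sqrt{m_tM_S}$ and $M_S$, respectively.

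Since $N_1\ge N_2$, giving the negative term $\ln\sqrt{1-r^2}$ the coefficient $N_2$ can only increase the right-hand side. The total coefficient of $N_2$ is then

$$f(x,r)=x-\frac{x^2}{12}+\sum_{p=2,4,\dots}f_p(x)\,r^p,\qquad f_p(x)=-\frac1p+\frac{x}{p+1}-\frac{x^2}{4(p+3)} .$$

For $x\le2$ both $x-x^2/12$ and all the $f_p$ increase with $x$. Three observations bound the series.

First,
$$f_p(5/3)=-\frac{p^2-11p+108}{36\,p(p+1)(p+3)}<0,$$
so the series is non-positive for $x\le5/3$.

Second, $f_p(2)=(p-3)/[p(p+1)(p+3)]$ is negative only for $p=2$. The series at $x=2$ is therefore at most $r^2\sum_pf_p(2)=r^2(\ln2-2/3)$.

Third, for every $x$ one has $f_p(x)\le(p-1)/[p(p+1)^2]$. These positive numbers sum to $\pi^2/4+\ln2-3<0.161$.

Consequently, for any splitting of the stops,

$$\boxed{\,m_h^2\le M_Z^2\cos^22\beta+N_1\ln\frac{M_S^2}{m_t^2}+N_2\,\Phi(\bar x)\,} \tag{4}$$

where

$$\Phi(\bar x)=\begin{cases}\bar x-\bar x^2/12,&\bar x\le5/3,\\ 1+\ln2,&5/3<\bar x\le2,\\ \bar x-\bar x^2/12+0.161,&2<\bar x\le6.\end{cases}$$

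Without information from the RGEs one has to allow maximal mixing, $x=6$, for which $f(6,0)=3$. It remains to find $\kappa$.

## 3 Renormalization Group Bound on the Stop Mixing

Let $t=\ln(M_X^2/Q^2)\in[0,T]$, $\alpha_k=g_k^2/16\pi^2$ and $Y_i=h_i^2/16\pi^2$, with $i=t,b,\tau$. Put $\Sigma_b=m_Q^2+m_D^2+m_{H_1}^2$ and $\Sigma_\tau=m_L^2+m_E^2+m_{H_1}^2$. With a prime denoting $d/dt$, the one-loop RGEs are [6,11]

$$\alpha_k'=-b_k\alpha_k^2,\qquad Y_i'=Y_i\Big(G_i-\sum_jK_{ij}\Big), \tag{5}$$
$$A_i'=-\sum_kc_{ik}\alpha_kM_k-\sum_jK_{ij}A_j, \tag{6}$$
$$\Sigma_i'=2\sum_kc_{ik}\alpha_k|M_k|^2-\sum_jK_{ij}\big(\Sigma_j+|A_j|^2\big), \tag{7}$$

where $G_i=\sum_kc_{ik}\alpha_k$, $K_{ij}=a_{ij}Y_j$, $b=(33/5,1,-3)$ and

$$a=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad c=\begin{pmatrix}13/15&3&16/3\\7/15&3&16/3\\9/5&3&0\end{pmatrix}.$$

The columns of $c$ are denoted by $c_k$. We allow the $M_k(t)$ to be arbitrary bounded complex functions, which includes every pattern of gaugino masses and phases.

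Introduce weights $w(t)$ by

$$w'=K^{\sf T}w,\qquad w(T)=(1,0,0). \tag{8}$$

When eq. (8) is run towards smaller $t$, it preserves each of the boxes

$$[0,1]\times[-\tfrac4{21},0]\times[0,\tfrac1{21}]\qquad\text{and}\qquad[-\tfrac16,0]\times[0,1]\times[-\tfrac14,0], \tag{9}$$

as one sees from the sign of the derivative on each face. Our $w$ lies in the first box, so that $w_t\ge\exp(-6\int_0^TY_t)$ and $|w_b|\le\frac87\int_0^TY_b$.

We require $\gamma_k\equiv w\cdot c_k>0$. Since $\gamma_k\ge c_{tk}(w_t-|w_b|)$, this always holds for $Y_b=0$. It also holds when $Y_b\le Y_t$ and $6\int_0^TY_t\le1.3$; the observed top mass corresponds to $6\int_0^TY_t\approx1$.

Let the real symmetric matrix $C(t)$, with $C(0)\ge0$, solve on $[0,T]$ the Riccati equation

$$C'=\sum_k\frac{\alpha_k\,c_kc_k^{\sf T}}{2\gamma_k}-KC-CK^{\sf T}+CDC,\qquad D={\rm diag}(w'). \tag{10}$$

*Suppose that $A(0)=C(0)\xi_0$ and $w(0)\cdot\Sigma(0)\ge\xi_0^\dagger C(0)\xi_0$ for some vector $\xi_0$. Then eq. (1) holds at $t=T$ with $\kappa=C_{tt}(T)$. No smaller constant is valid for all such initial data and all $M_k(t)$.*

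For $C(0)=0$ the hypothesis is simply $A(0)=0$ and $w(0)\cdot\Sigma(0)\ge0$.

The proof is a completion of squares, of the kind used in linear-quadratic control [12]. Eqs. (7) and (8) give

$$(w\cdot\Sigma)'=2\sum_k\alpha_k\gamma_k|M_k|^2-A^\dagger DA .$$

Assume first that $C(0)>0$. Eq. (10) has the form $C'=P+BC+CB^{\sf T}$ with $P\ge0$ and $B=CD/2-K$, so $C$ stays positive definite. Put $\xi=C^{-1}A$. In the derivative of $A^\dagger C^{-1}A$ the terms containing $K$ cancel, leaving

$$(A^\dagger C^{-1}A)'=-\sum_k\alpha_k\left[2\,{\rm Re}\big(M_k\,\xi^\dagger c_k\big)+\frac{|c_k\cdot\xi|^2}{2\gamma_k}\right]-A^\dagger DA .$$

Subtracting, one obtains

$$\big(w\cdot\Sigma-A^\dagger C^{-1}A\big)'=2\sum_k\alpha_k\gamma_k\left|M_k+\frac{c_k\cdot\xi}{2\gamma_k}\right|^2\ge0 . \tag{11}$$

The bracket on the left is initially non-negative. At $t=T$ this gives $\Sigma_t\ge A^\dagger C^{-1}A\ge|A_t|^2/C_{tt}$.

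If $C(0)$ is singular, replace it by $C(0)+\epsilon$. The hypothesis survives because $A^\dagger(C(0)+\epsilon)^{-1}A\le\xi_0^\dagger C(0)\xi_0$ at $t=0$. The result follows by continuity as $\epsilon\to0$.

To reach equality, solve $\xi'=(K^{\sf T}-DC)\xi$ with $\xi(T)=(1,0,0)$ and choose $M_k=-c_k\cdot\xi/2\gamma_k$. Then $A=C\xi$ solves eq. (6), and $w\cdot\Sigma-\xi^\dagger C\xi$ is constant. Taking this constant to be zero gives $A_t=\Sigma_t=C_{tt}$ at $t=T$. This completes the proof.

When $Y_b$ and $Y_\tau$ are neglected, the same argument applies to the top equations alone. Define

$$E=\exp\int_0^tG_t,\qquad F=\int_0^tE,\qquad z=\tfrac12\ln E,\qquad\rho=12Y_t/G_t .$$

For $\kappa=w_tC_{tt}$, eq. (10) reduces to

$$\boxed{\,\frac{d\kappa}{dz}=1-\rho\,\kappa(1-\kappa)\,} \tag{12}$$

Thus eq. (1), once valid at $M_X$, remains valid with this running $\kappa$. Its value at $T$ is the optimal constant.

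Restricting $M_k(t)$ to the MSSM form $M_k\propto\alpha_k$ can lower the constant somewhat. For $Y_t\to0$ and $A_t(0)=0$, maximizing over the three gaugino masses gives

$$\sum_k\frac{c_{tk}}{|b_k|}\,\frac{|\alpha_k(T)-\alpha_k(0)|}{\alpha_k(T)+\alpha_k(0)}$$

in place of $z$. With the inputs below these numbers are 1.00 and 1.04.

## 4 Low and High $\tan\beta$ Scenarios

For numerical values we take $4\pi\alpha_k(0)=1/26$ and $T=61$, that is, $M_X\simeq1.8\times10^{16}$ GeV and $Q=1$ TeV. The function $E=\prod_k(1+b_k\alpha_k(0)t)^{c_{tk}/b_k}$ equals $1,\ 1.553,\ 2.497,\ 4.253,\ 7.996$ at $t=0,T/4,\dots,T$. Five-point quadrature gives $F(T)\simeq188.9$. At $t=T$ one also has

$$z=1.039,\qquad TG_t=2.808,\qquad T^2G_t'=2.768,\qquad T\alpha_3=0.4244 . \tag{13}$$

The IRQFP is the limit $n\to\infty$ of $Y_i(0)=ny_i$, with $y_i>0$ and the initial soft terms fixed. In this limit $A(0)$ and $\Sigma(0)$ are forgotten [4,6]. We include a short proof.

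Each diagonal entry of $a$ exceeds the sum of the other entries in its column. In the norm $\|\delta\|=\sum_i|\delta_i|$, solutions of $\delta'=-K\delta$ therefore obey

$$\|\delta\|'\le-\min(5Y_t,2Y_b,3Y_\tau)\,\|\delta\| . \tag{14}$$

The couplings $\bar Y=(9,7,10)/[61(t+1/n)]$ solve the Yukawa equations with $G=0$. The vector $\delta_i=\ln(Y_i/\bar Y_i)$ satisfies $\delta'=G-\tilde K\delta$, where $\tilde K$ is $K$ with $Y_j$ replaced by $(Y_j-\bar Y_j)/\delta_j>0$. By eq. (14), $\delta$ is bounded uniformly in $n$. Each $Y_i$ thus lies between two positive multiples of $1/(t+1/n)$.

It follows that the propagator $U$ of $\delta'=-K\delta$ satisfies

$$\|U(t,s)\|\le\left(\frac{1+ns}{1+nt}\right)^\nu$$

for some $\nu>0$. Solutions of eq. (6) are then uniformly bounded, and two of them with the same $M_k$ differ by $O((1+nt)^{-\nu})$. Inserting this in eq. (7), the corresponding $\Sigma(T)$ differ by $O(n^{-\nu}\ln n)$. At the IRQFP one may therefore choose $A(0)$ and $\Sigma(0)$ at will. The argument for a single Yukawa coupling is the same.

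Consider first low $\tan\beta$. Eq. (5) gives $d\rho/dz=\rho(2-2G_t'/G_t^2-\rho)$. Now $G_t'\le16\alpha_3^2$, and $16\alpha_3^2/G_t^2$ increases with $t$ up to the value 0.366. Hence

$$d\rho/dz\ge\rho\,(1.26-\rho). \tag{15}$$

In particular $d\rho/dz\ge-\rho^2$, so $\rho\ge1/(z+\epsilon)$ with $\epsilon=1/\rho(0)$.

For $\rho=1/z$, the substitution $\kappa=-z\varphi_z/\varphi$ turns eq. (12) into $z\varphi_{zz}+2\varphi_z+\varphi=0$. Its regular solution is $\varphi=J_1(2\sqrt z)/\sqrt z$, which gives

$$\kappa_B(z)=\sqrt z\,\frac{J_2(2\sqrt z)}{J_1(2\sqrt z)}=\cfrac{z}{2-\cfrac{z}{3-\cfrac{z}{4-\cdots}}}\ .$$

For $0\le\kappa\le1$ the right-hand side of eq. (12) decreases with $\rho$. The solution with $\kappa(0)=0$ therefore stays below $\kappa_B(z+\epsilon)$ as long as the latter is below one. At the IRQFP $\epsilon\to0$, and one may set $A_t(0)=\Sigma_t(0)=0$. For all soft terms at $M_X$ we obtain

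$$\kappa\le\kappa_B(1.04)<0.65 . \tag{16}$$

Next we leave the fixed point, still neglecting $Y_b$ and $Y_\tau$, as is customary for $\tan\beta\lesssim10$. The observed top mass gives $h_t\sin\beta\approx0.80$–$0.85$ at 1 TeV, depending on thresholds.

From $Y_t=Y_t(0)E/(1+6Y_t(0)F)$, the condition $h_t(T)\ge0.80$ implies $\rho(0)\ge1/2$. By eq. (15), $\rho\ge1/2$ throughout. Eq. (12) then gives, for $0\le\kappa\le1$,

$$\frac{d}{dz}\left(\kappa+\frac{\kappa^2}4-\frac{\kappa^3}6\right)\le1 .$$

The bracket equals 1.043 at $\kappa=0.96$. Therefore $A_t(0)=0$ and $\Sigma_t(0)\ge0$ imply

$$\kappa<0.96 . \tag{17}$$

A lower mediation scale strengthens the bound, since $\kappa\le z$ whenever $\kappa(0)=0$ and $z\le1$. Suppose $m_{H_2}^2<0$ at 3 TeV. For mediation at $10^{15}$, $10^{11}$ and $10^7$ GeV one gets

$$|A_t|\big/\sqrt{m_Q^2+m_U^2}\ \le\ 0.96,\quad0.80,\quad0.57 .$$

The corresponding numbers in [7] are 1.01, 0.85 and 0.69. That work allows tachyonic initial stops but uses the relations of gauge mediation, so neither result contains the other.

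Eq. (12) also shows how large $A_t(0)$ must be to give maximal mixing. If $h_t(T)\le0.87$, then $\rho(T)<1.26$, and eq. (15) forces $\rho<1.26$ at all earlier $t$. The growth of $\kappa$ from $2/3$ to $2.8$ then takes an interval

$$\Delta z\ge\frac13+\int_1^{2.8}\frac{d\kappa}{1+1.26\,\kappa(\kappa-1)}>1.048,$$

which is longer than the one available. For $\tan\beta=10$ and $m_A\le2M_S$, eq. (2) with $\kappa<2.8$ gives $x<6$. Maximal mixing is thus impossible if $|A_t(0)|^2\le\frac23\Sigma_t(0)$. For universal scalar masses it requires $|A_0|>\sqrt2\,m_0$, whatever the gaugino masses.

We now turn to high $\tan\beta$, keeping all three Yukawa couplings and taking $M_k(0)=m_{1/2}$ with the MSSM running. Although the $Y_i$ are not known in closed form, the soft terms are algebraic functions of the running couplings. With $\ell_i=Y_i'/Y_i$, a solution of eqs. (6) and (7) is

$$A_i=-m_{1/2}(1+t\ell_i),\qquad\Sigma_i=|m_{1/2}|^2\big[1+(t^2\ell_i)'\big]. \tag{18}$$

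This solution is known from mirage mediation [13]. It is verified by means of the identities

$$\alpha_kM_k=m_{1/2}(t\alpha_k)',\qquad2\alpha_k|M_k|^2=|m_{1/2}|^2(t^2\alpha_k)'',$$
$$Y_iA_i=-m_{1/2}(tY_i)',\qquad Y_i(\Sigma_i+|A_i|^2)=|m_{1/2}|^2(t^2Y_i)'' .$$

By the screening proved above, eq. (18) gives the IRQFP values for all initial scalar masses and trilinear couplings. Put $u_i=T\ell_i(T)$. Using $\ell'=G'-K\ell$, one finds at $t=T$

$$\frac{|A_t|^2}{|m_{1/2}|^2}=(1+u_t)^2,\qquad\frac{\Sigma_t-|A_t|^2}{|m_{1/2}|^2}=T^2G_t'-TG_tu_t-TY_b(u_b-u_t). \tag{19}$$

To bound $u_t$ and $u_b$, introduce $R=nE/(1+nF)$ and $\lambda=R'/R=G_t-R$. Let $e_i=\ell_i-\lambda$ and $d_i=G_t-G_i$. Since $\sum_jK_{ij}=G_i-\ell_i$, one has

$$(e/R)'=-K\,(e/R)-(d/R)' .$$

The initial value of $e/R$ is bounded in $n$, and $U(T,0)\to0$. Hence

$$e(T)=-R(T)\int_0^TU(T,s)\,(d/R)'\,ds+o(1). \tag{20}$$

As functions of $s$, rows $t$ and $b$ of $U(T,s)$ solve the differential equation (8). They lie in the first and second box of eq. (9), respectively.

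The function $\phi=\alpha_3/R$ is increasing. Indeed, $\phi'/\phi=R-(G_t-3\alpha_3)$ is initially positive for large $n$. It cannot reach zero, since there one would have $R'=3\alpha_3R\ge7\alpha_3^2>(G_t-3\alpha_3)'$.

With $q=\alpha_1/\alpha_3$, which decreases from one, the sources in eq. (20) are

$$d_t=0,\qquad d_b/R=\tfrac25\,q\phi,\qquad d_\tau/R=\left(\tfrac{16}3-\tfrac{14}{15}q\right)\phi .$$

The last of these increases and does not exceed $\frac{16}3\phi(T)$. The total rise and the total fall of $q\phi$ are each at most $\phi(T)$. At the IRQFP, eqs. (9) and (20) therefore give, at $t=T$,

$$-\left(\tfrac8{105}+\tfrac{16}{63}\right)\alpha_3\le e_t\le\tfrac8{105}\,\alpha_3,\qquad e_b\le\left(\tfrac25+\tfrac43\right)\alpha_3 .$$

Since $T\lambda=T(G_t-E/F)$ lies between 0.22 and 0.23, we get $0<u_t<0.27$ and $u_b<0.97$.

If $u_b>u_t$, then $\ell_b>0$, so $6Y_b<G_t$ and $TY_b<0.47$. In every case, then, $TY_b(u_b-u_t)<0.47\,(0.97-u_t)$. The second expression in eq. (19) exceeds

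$$2.76-2.81u_t-0.47\,(0.97-u_t)>1.67,$$

while the first is below 1.62. Thus, at the high $\tan\beta$ IRQFP,

$$\kappa\le1/2 . \tag{21}$$

## 5 Summary and Conclusion

Eqs. (2) and (4), with the constants (16), (17) and (21), bound the lightest Higgs mass in terms of $M_S$, $m_A$ and $\tan\beta$. No scan over soft terms is involved.

To indicate the size of the effect, we insert $\Phi$ for the mixing term in the two-loop leading-logarithm formula of [14]. For $M_S=1$ TeV, $\alpha_s(m_t)=0.108$ and the pole mass 174.1 GeV used in [3], that formula becomes

$$m_h^2\simeq(7305\cos^22\beta+5318+1117\,\Phi)\ {\rm GeV}^2 .$$

For $m_A\le2M_S$ one obtains:

| Scenario | $\tan\beta$ | $\bar x$ | $\Phi$ | Limit on $m_h$ | At maximal mixing |
|---|---|---|---|---|---|
| Low $\tan\beta$ IRQFP | 1.5 | 3.54 | 2.66 | 97 GeV | 99 GeV |
| $A_t(0)=0$, $\Sigma_t(0)\ge0$ | 10 | 1.98 | 1.70 | 119 GeV | 125 GeV |
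| High $\tan\beta$ IRQFP | $\ge45$ | 1.002 | 0.92 | – | – |

The masses in this table are estimates and carry the few-GeV uncertainty of that formula. No mass is quoted in the last row, because the exact three-coupling IRQFP requires a heavier top quark than the observed one.

The first row shows that, for this range of $m_A$, the low $\tan\beta$ limit of [3,5] does not depend on universality. The second row gives $|X_t|\le\sqrt2\,M_S$ with no assumption on the gaugino masses. A heavy wino can make the mixing large relative to the geometric mean of the stop masses [9], but at fixed $M_S$ it cannot raise $f$ above $1+\ln2$. At one loop, reaching a given $m_h$ in any such model requires $M_S$ to be at least $\exp[(2-\ln2)/2]\simeq1.9$ times its value at maximal mixing.

These results concern the range of accessible parameters and do not improve the loop accuracy of the calculations in [2]. They are proved for the one-loop RGEs with third-generation Yukawa couplings, the tree-level minimization condition and the mass formula (3). Two-loop running can violate them, notably when the first two generations of sfermions are very heavy [1]. For high $\tan\beta$ away from the fixed point, the optimal constant is determined by eq. (10), but we have not evaluated it. The high $\tan\beta$ IRQFP with non-universal gaugino masses remains open.
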